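\documentclass[12pt,a4paper]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\ftwon}{{\mathbb F}_{2^n}}
\newcommand{\ftwom}{{\mathbb F}_{2^m}}
\newcommand{\ftwo}{{\mathbb F}_{2}}
\newcommand{\ffour}{{\mathbb F}_{4}}
\newcommand{\BCT}{{\rm BCT}}

\begin{document}

\title{$4$-uniform BCT of closed butterflies\\ from an element of norm one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract:}
Li, Hu, Xiong and Zeng proved that a family of closed butterflies consists of
permutations with boomerang uniformity $4$, and these permutations were later
shown to be linearly equivalent to Gold functions. We give a short,
self-contained proof of both facts. The condition on the coefficients says that
a certain element $u$ of a quadratic extension has norm one. In the variable
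$x+uy$, both branches of the butterfly are linear functions of the same Gold
power, and the whole boomerang connectivity table follows by taking one trace.}
\end{quote}

\section{Introduction}

An S-box of a block cipher is often a permutation $F$ of a finite vector space
$V$ over $\ftwo$. To measure how well it withstands Wagner's boomerang attack
\cite{WAG}, Cid et al.\ \cite{CHP} attached to $F$ its Boomerang Connectivity
Table (BCT),
\[
\BCT_F(a,b)=\#\left\{x\in V: F^{-1}(F(x)+b)+F^{-1}(F(x+a)+b)=a\right\}.
\]
The largest entry with $a,b\ne0$ is the \emph{boomerang uniformity} of $F$
\cite{BCO}. When it equals $4$, one says that $F$ has \emph{$4$-uniform BCT}. No
smaller value is known to occur in any even dimension other than $6$.

Butterflies come from the decomposition of Dillon's APN permutation by Perrin,
Udovenko and Biryukov \cite{PUB}, and were generalized in \cite{CDP,LTYW}. The
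\emph{closed butterflies} that concern us are the maps
\begin{equation}\label{butterfly}
V_R(x,y)=\big(R(x,y),R(y,x)\big),\qquad
R(x,y)=(x+\alpha y)^{2^k+1}+(\beta y)^{2^k+1},
\end{equation}
on $\ftwom\times\ftwom$. The purpose of this note is a simpler proof of the
following theorem of Li, Hu, Xiong and Zeng \cite[Theorem 1]{LHXZ}.

\begin{thm}\label{thm1}
Let $m$ be odd and let $k\ge1$ be prime to $m$. If $\alpha,\beta\in\ftwom^*$
satisfy
\begin{equation}\label{ab}
\alpha^2+\alpha\beta+\beta^2=1,
\end{equation}
then the map $V_R$ in \eqref{butterfly} permutes $\ftwom\times\ftwom$ and has
$4$-uniform BCT.
\end{thm}

\begin{remark}
The statement in \cite{LHXZ} assumes $\alpha,\beta\notin\ftwo$. Ours also admits
the pair $(1,1)$.
\end{remark}

The proof in \cite{LHXZ} parametrizes the conic \eqref{ab}, turns $V_R$ into a
quadrinomial over $\mathbb F_{2^{2m}}$, and analyzes its derivatives with a
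solvability criterion for a class of linearized equations. Li, Li, Helleseth
and Qu \cite{LLHQ} obtained the result with the condition in another form, and
observed experimentally that $V_R$ appeared to be equivalent to a Gold function.
This equivalence has since been proved; see \cite[Theorem 2(2)]{LHXZ2}. Together
with the result of Boura and Canteaut on Gold functions
\cite[Proposition 8]{BCO}, it gives a second proof of Theorem \ref{thm1}, which
is the closest earlier work. Ding and Zieve \cite{DZ} classified a much larger
class of permutation quadrinomials and determined all the maps
\eqref{butterfly} that are permutations. Related classifications are in
\cite{Gol,CX}, and Chan \cite{Chan} studies the equivalence of more general
butterflies.

\begin{remark}
The equivalence with a Gold function is therefore not new. What we offer is a
derivation of it in a few lines. For the contents of \cite{LHXZ2} and
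\cite{Chan} we rely on their abstracts and on the account in \cite{DZ}, not
having seen the full texts.
\end{remark}

Our proof rests on two observations. First, if $\omega^2+\omega+1=0$ and
$u=\alpha+\beta\omega$, then $R(x,y)$ is one coordinate of a Gold power of
$x+uy$. Second, \eqref{ab} says that $u\overline u=1$, so exchanging $x$ and $y$
merely conjugates $x+uy$ and multiplies it by $u$. Thus we use the variable
$x+uy$ where \cite{LHXZ,LLHQ} use $x+\omega y$. No quadrinomial, parametrization
or classification is then needed, and we assume only basic facts on finite
fields.

The note is arranged as follows. Section \ref{sec2} fixes notation and solves
the one equation we need. Section \ref{sec3} factors $V_R$ through a Gold
function, and Section \ref{sec4} computes the BCT of that function.

\section{Solving an equation over finite fields}\label{sec2}

Replacing $k$ by $k+m$ changes neither the function $V_R$ nor $\gcd(k,m)$. As
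$m$ is odd, we may and do assume that \emph{$k$ is even}. Put
\[
n=2m,\qquad Q=2^k,\qquad G(z)=z^{Q+1}\quad(z\in\ftwon).
\]
Then $Q$ is a power of $4$ and $\gcd(k,n)=2$, so for $c\in\ftwon$ we have $c^Q=c$
if and only if $c\in\ffour$. Let $T(z)=\sum_{i=0}^{m-1}z^{4^i}$ be the trace from
$\ftwon$ to $\ffour$. It is $\ffour$-linear, and $T(c)=c$ for $c\in\ffour$
because $m$ is odd. The next lemma is standard.

\begin{lem}\label{lem1}
For $e\in\ftwon$, the equation $t^Q+t=e$ has four solutions $t\in\ftwon$ if
$T(e)=0$, and none otherwise.
\end{lem}

\begin{proof}
The additive map $t\mapsto t^Q+t$ has kernel $\ffour$. Its image lies in
$\ker T$ since $T(t^Q)=T(t)$, and both sets have $2^{n-2}$ elements.
\end{proof}

\section{Proof of Theorem \ref{thm1}: reduction to $G$}\label{sec3}

\subsection{A factorization of $V_R$}

Fix $\omega\in\ffour\setminus\ftwo$ and write $\overline z=z^{2^m}$. Since $m$ is
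odd, $\overline\omega=\omega^2=\omega+1$, and $\{1,\omega\}$ is a basis of
$\ftwon$ over $\ftwom$. For $x,y,s,t\in\ftwom$ define
\[
A(x,y)=(x+\alpha y)+\beta y\,\omega,\qquad B(s+t\omega)=(s,\ \rho s+\sigma t),
\]
where $\rho=\alpha^{Q+1}+\beta^{Q+1}$ and
$\sigma=\beta^{Q+1}+(\alpha+\beta)^{Q+1}$.

\begin{lem}\label{lem2}
If \eqref{ab} holds, then $V_R=B\circ G\circ A$.
\end{lem}

\begin{proof}
Let $P(s+t\omega)=s$ be the first coordinate, an $\ftwom$-linear form on
$\ftwon$. From $G(s+t\omega)=(s^Q+t^Q\omega)(s+t\omega)$ and $\omega^2=\omega+1$
we read off
\begin{equation}\label{key}
P\big(G(s+t\omega)\big)=s^{Q+1}+t^{Q+1}.
\end{equation}
Put $u=\alpha+\beta\omega$ and $z=A(x,y)=x+uy$. By \eqref{key},
\[
R(x,y)=P\big(G(x+uy)\big)=P\big(G(z)\big).
\]
Now $u\overline u=\alpha^2+\alpha\beta+\beta^2=1$, so $y+ux=u\overline z$, and
\[
R(y,x)=P\big(G(u\overline z)\big)=P\big(G(u)\,\overline{G(z)}\big).
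\]
Write $G(z)=s+t\omega$. Then $R(x,y)=s$ and
$\overline{G(z)}=s+t\omega^2=s+t\,G(\omega)$, whence
\[
R(y,x)=s\,P\big(G(u)\big)+t\,P\big(G(\omega u)\big)=\rho s+\sigma t.
\]
The last step is \eqref{key} applied to $u$ and to
$\omega u=\beta+(\alpha+\beta)\omega$.
\end{proof}

\subsection{Deduction of Theorem \ref{thm1}}

It remains to know the following about the Gold function. The result is known
(see \cite{BCO,MTX} for the uniformity and \cite{EM} for the entries), and
Section \ref{sec4} proves it in full.

\begin{thm}\label{thm2}
The map $G$ permutes $\ftwon$. For $a,b\in\ftwon^*$, the entry $\BCT_G(a,b)$ is
$4$ if $T(b/G(a))\ne0$, and is $0$ otherwise. The value $4$ occurs, for instance
at $b=G(a)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm1}]
In the basis $\{1,\omega\}$, the linear maps $A$ and $B$ are triangular, with
determinants $\beta\ne0$ and $\sigma=G(\beta)+G(\alpha+\beta)$. Here
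$\sigma\ne0$ because $G$ is injective and $\alpha\ne0$. So $V_R=B\circ G\circ A$
is a permutation. Substituting this factorization in the definition of the BCT
gives
\[
\BCT_{V_R}(a,b)=\BCT_G\big(A(a),B^{-1}(b)\big).
\]
By Theorem \ref{thm2}, the maximum over $a,b\ne0$ is $4$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec4}

Fix $a\in\ftwon^*$. Both parts use the expansion, valid for all $t,c\in\ftwon$,
\begin{equation}\label{diff}
\frac{G(at)+G(at+ac)}{G(a)}=ct^Q+c^Qt+c^{Q+1}.
\end{equation}

\subsection{Permutation property}

For $c=1$ the right side of \eqref{diff} is $t^Q+t+1$. It never vanishes, by
Lemma \ref{lem1} and $T(1)=1$. Hence $G(x)\ne G(x+a)$ for all $x$ and all
$a\ne0$, and $G$ is a permutation.

\subsection{Boomerang uniformity}

Let $b\ne0$ and $e=b/G(a)$. Following \cite{LQSL}, put $y=G^{-1}(G(x)+b)$ in the
definition of the BCT. This shows that $\BCT_G(a,b)$ counts the pairs
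$(x,y)\in\ftwon^2$ with
\[
G(x)+G(y)=b=G(x+a)+G(y+a).
\]
Write $x=at$ and $y=at+ac$. These two equations say that the right side of
\eqref{diff} equals $e$ both at $t$ and at $t+1$. Its values at these points
differ by $c+c^Q$. So the system is equivalent to
\[
c\in\ffour,\qquad c\,(t^Q+t)=e+c^2,
\]
and $c\ne0$ because $e\ne0$. By Lemma \ref{lem1}, a given $c\in\ffour^*$ yields
four values of $t$ if $T\big((e+c^2)/c\big)=0$, that is, if $c^2=T(e)$, and none
otherwise. There is exactly one such $c$ when $T(e)\ne0$, and none when
$T(e)=0$. This proves Theorem \ref{thm2}, and with it Theorem \ref{thm1}.
\qed

\end{document}
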